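\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[A short construction in characteristic $0$]{A short construction of sharply $2$-transitive groups in characteristic~$0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rips and Tent on embeddings into sharply $2$-transitive groups of characteristic~$0$ that have no non-trivial abelian normal subgroup. We also describe one such group explicitly. It acts on an infinitesimal cap of a sphere.
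\end{abstract}

\maketitle

\section{Introduction}

A sharply $2$-transitive group is \emph{split} if it has a non-trivial abelian normal subgroup. The finite ones, determined by Zassenhaus \cite{Z}, are all split. Rips, Segev and Tent \cite{RST} found the first non-split examples, and in these no involution fixes a point. Rips and Tent \cite{RT} then obtained non-split groups of \emph{characteristic~$0$}: every involution fixes a point, and any two distinct involutions have a product of infinite order. Their method was extended by Scherff and Tent \cite{ST}. It was recast in terms of trees by Andr\'e and Tent \cite{AT} and by Andr\'e and Guirardel \cite{AG}, who produced simple and finitely generated examples. Our aim is a simpler proof of the main theorem of \cite{RT}.

The statement needs some notation. Fix an involution $j$ of a group $G$, and let $s,s'$ range over the other involutions of $G$. Write $s\sim s'$ if $(js)^m=(js')^n$ for some non-zero integers $m,n$, and put $\overline{\lan j,s\ran}=\bigcup_{s'\sim s}\lan j,s'\ran$. Call $s$ \emph{minimal} if $\overline{\lan j,s\ran}=\lan j,s\ran$. For $Y\subseteq G$, let $\Tr(Y)$ consist of those elements of $Y$ that are products of two involutions. Throughout, $g^h=h^{-1}gh$.

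\begin{thm}[Rips--Tent]\label{t:main}
Let $j,t,t'$ be involutions of a group $G$ with $j^{t'}=t\neq j$, and put $A=\Cen_G(j)$. Suppose that, with $s$ ranging over the involutions other than $j$,
\begin{enumerate}
\item the involutions of $G$ form one conjugacy class;
\item the product of two distinct involutions always has infinite order;
\item for each $n>0$, exactly one $s$ satisfies $(js)^n=jt$;
\item if $s\sim t$, then $s=t^a$ for some $a\in A$;
\item $\Cen_G(js)=\Tr(\overline{\lan j,s\ran})$ for all $s$;
\item if $s\notin AtA$, then $s\sim v$ for exactly one minimal involution $v$.
\end{enumerate}
Then $G$ embeds into a group $\calg$ which has no non-trivial abelian normal subgroup and whose conjugation action on its involutions is sharply $2$-transitive of characteristic~$0$.
\end{thm}

We work with two conditions in place of these six. Let $H$ be a group containing the infinite dihedral group $D=\lan j,t\ran$. A \emph{pair} is an ordered pair of distinct involutions. It is \emph{standard} in $H$ if it is conjugate in $H$ to $(j,t)$. For $w\in H$ put
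\[N_H(w)=\{h\in H\colon w^h=w^{\pm1}\}.\]
A subgroup $E$ is \emph{closed} in $H$ if it is infinite dihedral and $N_H(w)=E$ for every $w\in E$ of infinite order.

\begin{definition}
The group $H\geq D$ is \emph{admissible} if
\begin{enumerate}
\item[(A)] $\Cen_H(D)=1$, and every pair in $D$ is standard in $H$;
\item[(B)] every pair in $H$ is standard or lies in a closed subgroup.
\end{enumerate}
\end{definition}

The group $G$ of Theorem~\ref{t:main} is admissible (Lemma~\ref{l:start}), and the theorem results from iterating the next statement.

\begin{prop}\label{p:main}
Every admissible group $H$ lies in an admissible group $H_1$ such that
\begin{enumerate}
\item[(i)] every pair in $H$ is standard in $H_1$;
\item[(ii)] for some $x\in H_1$, no $h\in H\setminus\{1\}$ commutes with $h^x$.
\end{enumerate}
\end{prop}

Several ingredients come from earlier work. HNN-extensions along dihedral groups, and a free factor $\zz$ to prevent splitting, are due to \cite{RT}. Admissibility is a variant of the class $\mathcal C$ of \cite{AT} and \cite[Section~3]{AG}, and our closed subgroups are the quasi-malnormal infinite dihedral subgroups of those papers. The use of the Bass--Serre tree and its axes is also theirs.

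In these three papers the stable letters are adjoined one at a time. The pairs still waiting for their turn must then be controlled in each extension and in unions of chains. This is the role of the embeddings that preserve maximal pairs in \cite{AG}. We adjoin all the letters in one step, one for each conjugacy class of closed subgroups, in the manner of \cite{HNN}. No pair is left waiting: \emph{every pair that fixes a vertex of the tree is standard}. As a result, no old closed subgroup has to be followed into $H_1$, and no lemma on unions of chains or transfinite induction is needed. Sharpness is checked for the single pair $(j,t)$. Both (A) and (B) come from one observation, that a fixed tree of an element of infinite order is a star (Lemma~\ref{l:star}). Finally, (ii) replaces the appeal in \cite{RT} to Neumann's splitting criterion \cite{N}.

Applied to $AGL(1,\qq)$, Theorem~\ref{t:main} shows that non-split groups of characteristic~$0$ exist, which is \cite[Theorem~1.2]{RT}. For this consequence one can dispense with free constructions altogether. Call an element $\delta$ of an ordered field \emph{infinitesimal} if $|\delta|<1/n$ for all integers $n>0$.

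\begin{thm}\label{t:explicit}
Let $R$ be the real closure of $\qq(\varepsilon)$, where $\varepsilon$ is a positive infinitesimal. Let $X$ be the set of unit vectors in $R^3$ at infinitesimal distance from $(0,0,1)$. Then the stabilizer $\cals$ of $X$ in $SO_3(R)\rtimes\Aut(R)$ is sharply $2$-transitive on $X$, has characteristic~$0$, and is non-split.
\end{thm}

We are not aware of an earlier appearance of this example. Twisting by field automorphisms goes back to Dickson's nearfields \cite{D}. The analogy between involutions of sharply $2$-transitive groups and non-Euclidean point reflections is well known, see \cite{K,CT}.

Sections~\ref{s:prelim}--\ref{s:proof} prove Theorem~\ref{t:main}. Section~\ref{s:explicit} proves Theorem~\ref{t:explicit}. The two proofs are independent.

\section{Preliminaries on admissible groups}\label{s:prelim}

Recall that every involution of $D$ is conjugate in $D$ to $j$ or $t$. The remaining non-trivial elements of $D$ are the non-zero powers of $jt$. Each of these is the product of a pair in $D$, and is fixed or inverted by every automorphism of $D$.

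\begin{lemma}\label{l:start}
A group $G$ as in Theorem~\ref{t:main} is admissible.
\end{lemma}

\begin{proof}
By (2), $D$ is infinite dihedral and no involution is a product of two involutions. So (5) says that
\begin{equation}\label{e:cen}
\Cen_G(js)=\bigcup_{s'\sim s}\lan js'\ran.
\end{equation}
The groups on the right are infinite cyclic and inverted by $j$. Taking $s=t$ gives $\Cen_G(D)=1$. Since $t'$ interchanges $j$ and $t$, every pair in $D$ is conjugate to a pair $(j,s)$ in $D$. Here $s\sim t$, so this pair is standard by (4). This proves (A).

For (B) it suffices by (1) to consider a non-standard pair $(j,s)$. Suppose that $s\in AtA$. Conjugating by an element of $A$, we may assume $s=tc$ with $c\in A$. Then $s^2=1$ gives $c=(c^{-1})^t$, so $c$ centralizes the pair $(j,j^t)$ in $D$. By (A) we get $c=1$ and $s=t$, a contradiction.

Hence (6) provides a minimal $v\sim s$, and $E=\lan j,v\ran$ contains $j$ and $s$. If $w\in E$ has infinite order, then $jw$ is an involution with $jw\sim v$, so $\Cen_G(w)=\lan jv\ran$ by \eqref{e:cen}. As $j$ inverts $w$, it follows that $N_G(w)=E$. Thus $E$ is closed.
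\end{proof}

\begin{lemma}\label{l:closed}
Let $E$ be closed in an admissible group $H$, and let $w\in E$ have infinite order. Then $E$ is its own normalizer in $H$, and $w$ is not conjugate in $H$ to an element of $D$.
\end{lemma}

\begin{proof}
An element normalizing $E$ fixes or inverts $w$, so it lies in $N_H(w)=E$. By (A), all elements of infinite order in $D$ are conjugate in $H$ to $jt$. If $w$ were conjugate to one of them, we would therefore have $w^h=w^2$ for some $h\in H$. Then $E^h=N_H(w^2)=E$, so $w^2=w^h=w^{\pm1}$, which is absurd.
\end{proof}

\section{Background on trees}\label{s:trees}

Let a group act on a tree, preserving an orientation of the edges. We use the following standard facts, see \cite[I.6]{Se}. A \emph{line} is a two-sided infinite path without backtracking.

\begin{enumerate}
\item[(T1)] The vertices and edges fixed by an element form a subtree, its \emph{fixed tree}. The fixed tree of an involution is non-empty.
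\item[(T2)] Two involutions $r,s$ with no common fixed vertex act on some line as the reflections in two distinct vertices. (The line is made up of the images under $\lan r,s\ran$ of the shortest path between the two fixed trees.)
\item[(T3)] An element acting on a line as a non-trivial shift leaves no other line invariant.
\end{enumerate}

\section{Construction of $H_1$ in Proposition~\ref{p:main}}\label{s:construction}

Let $H$ be admissible. Choose representatives $E_i$, $i\in I$, for the conjugacy classes of closed subgroups of $H$; the set $I$ may be empty. Write $E_i=\lan r_i,s_i\ran$ with involutions $r_i,s_i$, and form the HNN-extension
\[H_1=\lan H,\ x,\ f_i\ (i\in I)\mid j^{f_i}=r_i,\ t^{f_i}=s_i\ (i\in I)\ran.\]
By (B), a non-standard pair of $H$ is conjugate to a pair in some $E_i=D^{f_i}$. By (A) it is therefore standard in $H_1$. This is Proposition~\ref{p:main}(i). Part (ii) holds because $\lan H,x\ran=H*\lan x\ran$.

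The group $H_1$ acts from the right on its Bass--Serre tree $T$ \cite[I.5.3]{Se}. The vertices of $T$ are the cosets $Hg$ with $g\in H_1$. For each $i\in I$, every coset $E_ig$ is an edge from $Hf_ig$ to $Hg$, with stabilizer $E_i^g$. The remaining edges run from $Hxg$ to $Hg$ and have trivial stabilizers. So the edges with non-trivial stabilizer at the vertex $o=H$ are of two kinds:
\begin{itemize}
\item the edges $E_ih$ with $h\in H$, which end at $o$ and have stabilizer $E_i^h$;
\item the edges $E_if_i^{-1}h$ with $h\in H$, which start at $o$ and have stabilizer $D^h$.
\end{itemize}
The vertex stabilizers are the conjugates of $H$. Hence (i) gives:
\begin{equation}\label{e:elliptic}
\text{every pair in $H_1$ that fixes a vertex of $T$ is standard.}
\end{equation}

\section{Properties (A) and (B) for $H_1$}\label{s:AB}

\begin{lemma}\label{l:star}
If $w\in H_1$ has infinite order, then all edges fixed by $w$ start at the same vertex.
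\end{lemma}

\begin{proof}
The fixed tree of $w$ is connected, so it suffices to show that each of its edges ends at a leaf of that tree. After conjugating $w$ we may assume that the edge in question is $E_i$. It ends at $o$, and $w\in E_i$. By Lemma~\ref{l:closed}, $w$ fixes no edge starting at $o$. If $w$ fixes an edge $E_kh$ ending at $o$, then $E_k^h=N_H(w)=E_i$. So $k=i$, and $h\in E_i$ by Lemma~\ref{l:closed}. Thus $E_kh$ is the edge we began with.
\end{proof}

\begin{lemma}\label{l:A}
The group $H_1$ satisfies {\rm(A)}.
\end{lemma}

\begin{proof}
Pairs in $D$ remain standard. The element $jt$ fixes $o$, but by Lemma~\ref{l:closed} it fixes no edge ending at $o$. By Lemma~\ref{l:star}, every other vertex of its fixed tree is the end of a fixed edge. Hence any element commuting with $jt$ fixes $o$, that is, lies in $H$. So $\Cen_{H_1}(D)=\Cen_H(D)=1$.
\end{proof}

\begin{lemma}\label{l:B}
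The group $H_1$ satisfies {\rm(B)}.
\end{lemma}

\begin{proof}
Let $(r,s)$ be a non-standard pair in $H_1$. By \eqref{e:elliptic} and (T2), $r$ and $s$ act on a line $L$ as the reflections in two distinct vertices. Let $E$ be the setwise and $K$ the pointwise stabilizer of $L$ in $H_1$. We show that $E$ is closed.

By Lemma~\ref{l:star}, $K$ has no element of infinite order. Since $K$ fixes an edge, it embeds into $D$, so any $k\in K\setminus\{1\}$ is an involution. The pair $(k,r)$ then fixes a vertex and is standard by \eqref{e:elliptic}. But now $(kr)^2=kk^r\in K$ has infinite order. This contradiction shows that $K=1$.

Thus $E$ is a group of symmetries of $L$ containing two distinct reflections, and so it is infinite dihedral. Any $w\in E$ of infinite order shifts $L$. By (T3), $N_{H_1}(w)$ preserves $L$, whence $N_{H_1}(w)=E$.
\end{proof}

This completes the proof of Proposition~\ref{p:main}.

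\section{The proof of Theorem~\ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:start}, $G_0=G$ is admissible. Obtain $G_{n+1}$ from $G_n$ by Proposition~\ref{p:main}, and let $\calg=\bigcup_{n\geq0}G_n$.

Every pair in $\calg$ lies in some $G_n$ and is conjugate to $(j,t)$ in $G_{n+1}$. By (A), the stabilizer of $(j,t)$ meets each $G_n$ trivially. So $\calg$ is sharply $2$-transitive on its involutions. The characteristic is $0$, since each involution fixes itself and $jt$ has infinite order. A non-trivial normal subgroup of $\calg$ contains some $h\in G_n\setminus\{1\}$ together with all its conjugates, so it is non-abelian by Proposition~\ref{p:main}(ii).
\end{proof}

Condition (3) was not used, and the proof applies to every admissible $G$. For example, $AGL(1,F)$ is admissible for each field $F$ of characteristic~$0$, because it permutes its involutions $y\mapsto 2a-y$ in the same way as the points $a\in F$. This recovers the embedding theorem of \cite{ST}.

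\section{The proof of Theorem~\ref{t:explicit}}\label{s:explicit}

We use the theorem of Artin and Schreier that an isomorphism of ordered fields extends uniquely to an isomorphism of their real closures \cite[XI, \S2]{L}. Automorphisms of $R$ preserve squares, hence the order, hence the set of positive infinitesimals.

\begin{lemma}\label{l:regular}
The group $\Aut(R)$ acts regularly on the positive infinitesimals of $R$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be infinitesimal. The value at $\delta$ of a non-zero rational polynomial has the sign of its lowest non-zero coefficient. So $\varepsilon\mapsto\delta$ defines an isomorphism of ordered fields $\qq(\varepsilon)\to\qq(\delta)$. As $R$ has transcendence degree $1$, it is a real closure of both fields. Hence exactly one automorphism of $R$ takes $\varepsilon$ to $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
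Here we let $g=(M,\sigma)\in SO_3(R)\rtimes\Aut(R)$ act on $R^3$ from the left, by $gp=M\sigma(p)$. It preserves the unit sphere, and the $R$-valued Euclidean distance satisfies
\begin{equation}\label{e:dist}
|gp-gq|=\sigma(|p-q|).
\end{equation}
Therefore $g\in\cals$ as soon as $g$ maps one point of $X$ into $X$.

\emph{Sharp $2$-transitivity.} Let $p\neq q$ and $p'\neq q'$ be points of $X$. We look for $g=(M,\sigma)$ with $gp=p'$ and $gq=q'$. By \eqref{e:dist} we need $\sigma(|p-q|)=|p'-q'|$, and by Lemma~\ref{l:regular} there is exactly one such $\sigma$. The unit vectors $\sigma(p),\sigma(q)$ are neither equal nor antipodal, and they have the same inner product as $p',q'$. So exactly one $M\in SO_3(R)$ takes them to $p',q'$, namely the linear map that also takes $\sigma(p)\times\sigma(q)$ to $p'\times q'$.

\emph{Characteristic $0$.} For $p\in X$, the half-turn $h_p\colon y\mapsto 2(y\cdot p)p-y$ is an involution of $\cals$ fixing $p$, and $gh_pg^{-1}=h_{gp}$. An involution of a sharply $2$-transitive group is determined by any two points that it swaps, so all involutions of $\cals$ are conjugate. They are therefore exactly the $h_p$. If $p\neq q$ and $M=h_ph_q$, then $M-1$ is a non-zero matrix with infinitesimal entries. For $n>0$ we have
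\[M^n-1=(M-1)(1+M+\dots+M^{n-1})\neq0,\]
since the determinant of the second factor is infinitesimally close to $n^3$. So $h_ph_q$ has infinite order.

\emph{Non-splitting.} A non-trivial normal subgroup $B$ of $\cals$ contains an element $b$ moving some $p\in X$. It then contains $bh_pb^{-1}h_p=h_{bp}h_p$, and by $2$-transitivity all products of two involutions. Put $c=\sqrt{1-\varepsilon^2}$ and
\[M_1=h_{(0,0,1)}h_{(0,\varepsilon,c)},\qquad M_2=h_{(0,0,1)}h_{(\varepsilon,0,c)}.\]
These elements of $B$ are rotations of infinite order about the first and the second coordinate axis, respectively. If they commuted, $M_1$ would preserve the axis of $M_2$. Then $M_1^2$ would fix both axes pointwise and be trivial. Hence $B$ is non-abelian.
\end{proof}

\end{document}
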